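# Universality of the free energy at all temperatures for vector spins with random and deterministic couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Marinari, Parisi, and Ritort (1994) proposed that spin systems coupled by a discrete sine or cosine transform have the thermodynamics of the random orthogonal model (ROM). First-order methods are now known to behave alike on the two kinds of matrices. Free energies have been matched only at high temperature, under a spectral condition that forces fast mixing.

We study these models with spins on a sphere in $\mathbb R^d$. By turning the complex integral over Lagrange multipliers into an expectation over independent random variables, we obtain the following results:

1. For every fixed $d$ above an absolute constant, the sine, cosine, Walsh–Hadamard and ROM couplings have the same explicit free energy **at every temperature**. They have no phase transition, no long-range order and no spin glass order. The free energy formula fails for $d=1$ and $d=2$.
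2. The free energy is universal for general spectra, whenever the resolvent at the spherical saddle point is bounded and delocalized.
3. After conjugation by independent rotations of bounded size, these matrices give the Ising model the annealed free energy of the ROM at every temperature.

The original conjectures, for Ising spins and unrotated couplings, are not settled here.

## 1 Introduction

Structural glasses contain no quenched disorder, while nearly all of the mathematics of glassy systems concerns random Hamiltonians. The two are connected by an expectation that physicists have relied on since the 1990s:

> *A deterministic coupling matrix with well-spread eigenvectors should have the thermodynamics of a random matrix with the same eigenvalues.*

We prove a statement of this kind with no restriction on the temperature. Let $\sigma\in\mathbb R^{n\times d}$ have independent rows, each uniform on the sphere of radius $\sqrt d$. The cases $d=1,2,3$ are Ising, XY and Heisenberg spins. For a symmetric $J\in\mathbb R^{n\times n}$, the partition function and the free energy are

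$$
Z_d(J)=\mathbb E_\sigma \exp\left(\tfrac12\operatorname{Tr}\sigma^\top J\sigma\right),\qquad F_d(J)=\frac1{nd}\log Z_d(J).
$$

We write $\langle\cdot\rangle$ for the corresponding Gibbs average. Throughout, $d$ is fixed and $n\to\infty$. Three questions guide the paper:

1. **Range:** Down to what temperature do deterministic and random couplings share a free energy?
2. **Order:** Can the arithmetic structure of a deterministic matrix make the spins order?
3. **Obstructions:** When universality fails, how much randomness restores it?

### 1.1 Orthogonal couplings and the gap between dynamics and statics

Marinari, Parisi, and Ritort [MPR94] took $J=\beta H$, with $H$ a sine or cosine transform and $d=1$. They compared this model with the ROM, in which $H$ is a random symmetric orthogonal matrix. Gorini, Jones, Kunisky, and Pesenti [GJKP26] recently proved an algorithmic form of the comparison. After projecting out the all-ones direction, every delocalized symmetric orthogonal matrix has the traffic distribution of the similarly projected ROM. First-order methods with boundedly many steps therefore cannot tell them apart.

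This does not determine the free energy. An algorithm sees only the configurations it reaches, whereas a partition function can be dominated by exceptional ones. Such configurations exist here. For suitable $n$, the sine and Walsh–Hadamard matrices have an eigenvector with entries $\pm1$ (a *crystal*), which the ROM lacks.

Existing proofs exclude the effect of exceptional configurations by showing that the dynamics mixes quickly. This confines them to high temperature. The best such result we know of for the sine model requires $|\beta|<1/2$ [FMWW26].

### 1.2 Our contributions: Probabilistic method for the multiplier integral

#### 1.2.1 The free energy at every temperature

**Definition 1.1 (Unbiased matrices).** A sequence $H=H^{(n)}$ of symmetric orthogonal matrices is *unbiased* if

$$
\max_{j,k}|H_{jk}|\le(\log n)^{-2}\ \text{ for large } n,\qquad \left\|H\odot H-\tfrac1n\mathbf 1\mathbf 1^\top\right\|\to0 .
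$$

Here $\odot$ is the entrywise product. The sine, cosine and Walsh–Hadamard matrices are unbiased, and so is the ROM in probability (Appendix A.1).

**Theorem 1.2 (See Theorem 3.2).** *There is an absolute constant $d_0$ such that, for every $d\ge d_0$, every unbiased $H$ and every $\beta\in\mathbb R$,*

$$
\lim_{n\to\infty}F_d(\beta H)=\mathcal F(\beta):=\frac14\left(\sqrt{1+4\beta^2}-1-\log\frac{1+\sqrt{1+4\beta^2}}2\right).
$$

*For the ROM, the same limit holds in probability.*

The constant $d_0$ does not depend on $\beta$, and the formula is exact at finite $d$. Since $\mathcal F$ is analytic, there is no phase transition.

By the Gärtner–Ellis theorem, the whole density of states is universal as well. Under the uniform measure, $\frac1{nd}\operatorname{Tr}\sigma^\top H\sigma$ satisfies a large deviation principle at speed $nd$ with rate $-\frac14\log(1-e^2)$.

#### 1.2.2 Absence of order, and the role of the spin dimension

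A crystal gives exact ground states for every $d$, by aligning all spins along one axis. The next result shows that neither these states nor any others produce order.

**Theorem 1.3 (See Theorem 3.2).** *For $d$, $H$ and $\beta$ as in Theorem 1.2,*

$$
\sup_{\|b\|=1}\log\left\langle e^{\|\sigma^\top b\|^2/8}\right\rangle=o(n).
$$

*In particular, two independent Gibbs samples satisfy $\langle\|\sigma^\top\sigma'/n\|_F^2\rangle\to0$.*

Some lower bound on $d$ is necessary.

**Proposition 1.4.** *Let $H$ be the Walsh–Hadamard matrix of order $n=4^k$, and let $d\in\{1,2\}$. Then $\liminf_n F_d(\beta H)>\mathcal F(\beta)$ for all large $\beta$.*

For $d=1$ this is the crystallization mechanism of [MPR94]. Theorem 1.2 shows that a bounded amount of randomness per spin removes it.

**Corollary 1.5 (Ising spins).** *Let $d\ge d_0$ and let $H$ be unbiased. Let $O$ be block diagonal with $n$ independent Haar blocks in $O(d)$, and set $J=O^\top(H\otimes I_d)O$. Then, for every $\beta\in\mathbb R$,*

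$$
\frac1{nd}\log\mathbb E_O\, Z_1(\beta J)\to\mathcal F(\beta).
$$

*Moreover, $\max_{x\in\{\pm1\}^{nd}}\frac1{nd}x^\top Jx\le\frac{\sqrt{15}}4+o(1)$ in probability.*

The limit is the annealed Ising free energy of the ROM with balanced spectrum [MPR94]. Without the rotations, the maximum equals $1$ for the matrices of Proposition 1.4.

**What is not proved.** The conjectures of [MPR94] concern $d=1$, where the model has a glassy phase. We do not determine that free energy, and the models in Theorem 1.2 are not glassy. We also leave the range $3\le d<d_0$ open.

#### 1.2.3 From a complex integral to a concentration problem

Introducing one Lagrange multiplier per site writes $Z_d$ as an oscillatory integral of a power of a determinant. Taking absolute values in this integral loses a factor exponential in $n$.

Instead, we replace the complex weight of each multiplier by a *probability measure* on a half-plane that gives every bounded holomorphic function the same integral. The normalized partition function becomes

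$$
\mathbf E\det(I+VA)^{-d/2},
$$

where $V$ is diagonal with independent centered entries and $A$ is a resolvent minus the identity.

At a typical $V$, the log-determinant and its gradient are both negligible. In the language of [GJKP26], every nontrivial cactus has a vertex of degree two, and such a vertex carries the weight $\mathbf EV_j=0$. Away from typical $V$, we bound the gain by a small multiple of the squared distance to the typical set. Concentration of measure then gives a sharp upper bound, and its extension to complex couplings gives the matching lower bound.

The main difficulty is uniformity in $\beta$, because $I+VA$ can be nearly singular at low temperature.

### 1.3 Related work

**Random orthogonal couplings.** The high-temperature Ising free energy was established by Bhattacharya and Sen [BS16], and with an external field by Fan and Wu [FW21]. A variational formula at all temperatures appears in the preprint [Ope26]. These results use Haar-distributed eigenvectors.

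**Deterministic couplings.** Parisi and Potters [PP95] identified the high-temperature series with that of the spherical model, and $\mathcal F$ is the spherical free energy. Universality of first-order methods is due to [DLS23, WZF24, GJKP26].

The closest result to ours is that of Fan, Misiakiewicz, Wang, and Wen [FMWW26]. They combine dynamical universality with the log-Sobolev inequality of [BB19] to compute the Ising free energy of deterministic delocalized matrices with $\|J\|<1/2$. Their results also cover general scalar spins and, with random signs, external fields. Montanari and Ren [MR26] prove locality of the Ising free energy, again under a spectral condition. In our normalization the condition of [BB19] is $|\beta|<1/2$ for every $d$, so increasing $d$ does not extend that approach.

**Large spin dimension.** The multiplier integral and the limit $d\to\infty$ go back to Berlin and Kac [BK52] and Stanley [Sta68]. Kupiainen [Kup80] justified the $1/d$ expansion for lattice ferromagnets. The mode counting behind Proposition 1.4 for $d=2$ is the order-by-disorder argument of Moessner and Chalker [MC98].

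**Positive representations.** Representing a complex weight by a probability measure on a complexified space is the idea behind the complex Langevin method [Par83]. General constructions appear in [Sal97, Wei02]. We need a representation with prescribed support, nearly optimal tails and a log-Sobolev inequality, and we construct one directly.

### 1.4 Organization of the paper

Section 2 fixes notation and states the results we quote. Section 3 states the general theorem and deduces Theorems 1.2 and 1.3 and Corollary 1.5. Section 4 builds the positive representation, and Section 5 describes typical multipliers. Section 6 controls the remaining multipliers and finishes the proof. Appendix A checks the examples and proves Proposition 1.4.

## 2 Preliminaries

### 2.1 Matrix notation

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. The principal submatrix of $A$ on $S$ is $A_{SS}$, and $s_k(M)$ are the singular values of $M$. A vector appearing in a matrix product stands for the corresponding diagonal matrix.

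We use the bound $\|X\odot Y\|\le\|X\|\|Y\|$, and the inequalities of Schur and Weyl between eigenvalues and singular values [HJ91].

### 2.2 Matrix models

The Walsh–Hadamard matrix of order $n=2^k$ is the $k$-th tensor power of $2^{-1/2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. By sine and cosine matrices we mean those with entries

$$
\tfrac{2}{\sqrt{2n+1}}\sin\tfrac{2\pi jk}{2n+1},\qquad \sqrt{\tfrac2{n+1}}\sin\tfrac{\pi jk}{n+1},\qquad \sqrt{\tfrac2n}\cos\tfrac{\pi(j-1/2)(k-1/2)}{n}.
$$

The ROM is $Q\Lambda Q^\top$, where $Q$ is Haar orthogonal and $\Lambda$ is diagonal with independent uniform signs.

### 2.3 Two quoted results

**Theorem 2.1 (Random paving; [BT91], [Tro08, Theorem 5]).** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose $\|A\|=1$ and $\max|A_{jk}|\le(\log n)^{-3/2}$. Let $S$ contain each index independently with a common probability at most $\delta$. Then $\|A_{SS}\|\le\varepsilon$ with probability tending to $1$.*

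The next statement is the classical two-constants theorem.

**Lemma 2.2.** *Let $\mathcal U\subset\mathbb C$ be bounded, open and convex. Let $\mathcal B\subset\mathcal U$ be a disc and $\mathcal K\subset\mathcal U$ a compact set. There is $\alpha\in(0,1]$ such that the following holds. If a Hilbert-space-valued holomorphic function has norm at most $M$ on $\mathcal U$ and at most $m\le M$ on $\mathcal B$, then its norm is at most $m^\alpha M^{1-\alpha}$ on $\mathcal K$.*

## 3 Universality for Deterministic Matrices

The results of the introduction follow from a theorem that does not require orthogonality.

**Assumption 3.1.** For fixed $K\ge2$ and $c_0\in(0,1]$, the real symmetric matrices $\Sigma=I+A$ satisfy the following for large $n$:

- **(A1)** $c_0I\preceq\Sigma\preceq KI$.
- **(A2)** $\mu:=\max_{j,k}|A_{jk}|\le(\log n)^{-2}$.
- **(A3)** $B:=A\odot A$ satisfies $\|B-\frac an\mathbf 1\mathbf 1^\top\|\to0$ for some numbers $a=a^{(n)}\ge0$.

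**Theorem 3.2 (Universality).** *For every $K$ there is $d_0(K)$, independent of $c_0$, such that the following holds for $d\ge d_0(K)$. Suppose that $\Sigma=(\gamma I-J)^{-1}$ satisfies Assumption 3.1 for some real $\gamma=\gamma^{(n)}$. Then:*

1. *$F_d(J)=\frac{\gamma-1}2-\frac1{2n}\log\det(\gamma I-J)+o(1)$.*
2. *$\sup_{\|b\|=1}\log\langle e^{\|\sigma^\top b\|^2/4K}\rangle=o(n)$.*

The formula in Part 1 involves only the spectrum. If $\gamma$ is the spherical saddle point, meaning $\operatorname{Tr}\Sigma=n$, then Appendix A.1 shows that a Haar conjugate of $J$ satisfies the same hypotheses. It therefore has the same free energy.

If $\lambda_{\max}(J)$ has multiplicity at least $\alpha n$, then $\operatorname{Tr}\Sigma=n$ forces $\|\Sigma\|\le1/\alpha$. This is why a single $K$ can serve all temperatures.

*Proof of Theorems 1.2 and 1.3 from Theorem 3.2.* Write $\beta=u/(1-u^2)$ with $|u|<1$, and let $\gamma=1/(1-u^2)$. Since $H^2=I$,

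$$(\gamma I-\beta H)^{-1}=I+uH.$$

Assumption 3.1 holds with $K=2$, $c_0=1-|u|$ and $a=u^2$. Since $\operatorname{Tr}H=o(n)$, Part 1 gives the limit

$$
\frac{u^2}{2(1-u^2)}+\frac14\log(1-u^2)=\mathcal F(\beta).
$$

For the ROM, every subsequence has a further subsequence that is almost surely unbiased. This gives convergence in probability.

Part 2 is the first claim of Theorem 1.3. By Jensen's inequality it implies $\|\langle\sigma\sigma^\top\rangle\|=o(n)$. Hence

$$
\langle\|\sigma^\top\sigma'\|_F^2\rangle=\|\langle\sigma\sigma^\top\rangle\|_F^2\le nd\,\|\langle\sigma\sigma^\top\rangle\|=o(n^2).\qquad\square
$$

*Proof of Corollary 1.5.* For a fixed sign vector $x$, the blocks of $Ox$ are independent and uniform on the sphere of radius $\sqrt d$. Thus $\mathbb E_OZ_1(\beta J)=Z_d(\beta H)$, which proves the first claim.

For $u\in(0,1)$, apply Markov's inequality at $\beta=u/(1-u^2)$. The probability that the maximum exceeds $u$ is at most

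$$\exp\left(nd\left[\log2+\tfrac14\log(1-u^2)+o(1)\right]\right).$$

This tends to zero when $u^2>15/16$. $\square$

**Conventions for the rest of the proof.** Put $s=d/2$ and $\ell=s^{-3/5}$.

- Constants $C,c$ depend only on $K$, and $s$ is always larger than a constant depending only on $K$.
- Constants $C_*$ may also depend on $c_0$ and $s$.
- The notation $o(\cdot)$ refers to $n\to\infty$ with $K,c_0,s$ fixed. It is uniform in all other variables.

For $t\in[0,1]$, the matrix $tA$ satisfies Assumption 3.1 with the same constants and rates. All estimates below therefore hold uniformly for these matrices.

## 4 From Complex Weights to Probability Measures

Define

$$
L(A)=(\det\Sigma)^{-s}\,\mathbb E_\sigma\exp\left(-\tfrac12\operatorname{Tr}\sigma^\top(\Sigma^{-1}-I)\sigma\right).
$$

Since $\|\sigma\|_F^2=nd$, Part 1 of Theorem 3.2 is the statement that $\log L(A)=o(n)$.

### 4.1 The multiplier integral

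Let $\mathbb H=\{\zeta:\operatorname{Re}\zeta>-2\ell\}$. The map $V=\zeta/(1+\zeta)$ sends $\mathbb H$ onto a disc $\mathbb D$ contained in the unit disc. We use $V$ and $\zeta$ interchangeably, coordinate by coordinate. Note that

$$
\det(I+\zeta\Sigma)=\det(I+VA)\prod_j(1+\zeta_j).\tag{1}
$$

**Lemma 4.1.** *Suppose only that $c_0I\preceq\Sigma\preceq2KI$. Let $V\in\mathbb D^n$, let $x\in\mathbb C^n$ be a unit vector, and let $e=(I+VA)x$. If $\|e\|\le\varepsilon\le1$, then*

$$
x-e=-\zeta(\Sigma x-e)\qquad\text{and}\qquad\|\Sigma x\|\le C\sqrt\varepsilon .
$$

*In particular, $\|(I+VA)^{-1}\|\le C/c_0^2$.*

*Proof.* We have $e=(I-V)x+V\Sigma x$, so $(I-V)(x-e)+V(\Sigma x-e)=0$. This is the first claim. It implies

$$\operatorname{Re}\,(x-e)^*(\Sigma x-e)\le2\ell\|\Sigma x-e\|^2.$$

Therefore

$$
\|\Sigma x\|^2/2K\le x^*\Sigma x\le4\ell\|\Sigma x\|^2+C\varepsilon .
$$

For large $s$, the first term on the right can be absorbed. The last claim follows from $\|\Sigma x\|\ge c_0$. $\square$

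Let $\mathcal U_\tau$ be the complex $\tau$-neighborhood of $[0,1]$. Apply Lemma 4.1 to $tA$ for $t\in[0,1]$. This gives $\tau_0=\tau_0(K,c_0)\in(0,1)$ such that $I+tA$ and $I+tVA$ have inverses of norm at most $C_*$ on $\mathcal U_{2\tau_0}\times\mathbb D^n$. On this convex set define

$$
\Phi_t(V)=-\log\det(I+tVA),\qquad G_t(V)=A(I+tVA)^{-1},
$$

with the branch $\Phi_0=0$, and write $\Phi=\Phi_1$. The matrix $G_t$ is complex symmetric, and

$$
\partial_t\Phi_t=-\operatorname{Tr}VG_t,\qquad\partial_{V_j}\Phi_t=-t(G_t)_{jj},\qquad\nabla_V^2\Phi_t=t^2\,G_t\odot G_t.\tag{2}
$$

Let $\omega(y)$ be the positive multiple of $e^{\mathrm isy}(1+\mathrm iy)^{-s}$ with $\int_{\mathbb R}\omega=1$.

**Lemma 4.2.** *For $t\in\mathcal U_{2\tau_0}$, and with $\zeta=\mathrm iy$,*

$$
L(tA)=\int_{\mathbb R^n}e^{s\Phi_t(V)}\prod_j\omega(y_j)\,dy .
$$

*Proof.* Both sides are holomorphic in $t$, so it suffices to treat $t\in[0,1]$. Replacing $A$ by $tA$, we may take $t=1$.

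Let $X\in\mathbb R^{n\times d}$ have independent $\mathcal N(0,\Sigma)$ columns, with rows $X_j$. Let $p_\Sigma$ be the density of $(\|X_j\|^2/d)_{j\le n}$. Polar coordinates give $L(A)=p_\Sigma(\mathbf 1)/p_I(\mathbf 1)$. Also

$$
\mathbb E\exp\Big(-\tfrac{\mathrm i}2\sum_j y_j\|X_j\|^2\Big)=\det(I+\mathrm iy\Sigma)^{-s}.
$$

By (1), this function equals $e^{s\Phi(V)}\prod_j(1+\mathrm iy_j)^{-s}$, which is integrable. Fourier inversion finishes the proof. $\square$

### 4.2 The positive representation

Let $q(y)=q(0)(1+y^2)^{-(s-1)/2}$ be a probability density on $\mathbb R$. Put $\eta=s^{-4/5}$ and

$$
z(y)=\eta|y|+\mathrm iy,\qquad r(y)=\ell+\eta|y|,\qquad\zeta(y,\phi)=z(y)+r(y)e^{\mathrm i\phi}.
$$

Then

$$
\operatorname{Re}\zeta\ge-\ell,\qquad|\zeta-\mathrm iy|\le2\ell\,|1+\mathrm iy|.\tag{3}
$$

**Proposition 4.3.** *There is a probability measure $\rho$ on pairs $(y,\phi)$ with the following properties.*

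1. *Its $y$-marginal is $q$, and its density with respect to $q(y)\,dy\,d\phi/2\pi$ lies in $[\frac12,\frac32]$.*
2. *For every bounded holomorphic $f$ on $\mathbb H$, we have $\int f(\zeta)\,d\rho=\int f(\mathrm iy)\,\omega(y)\,dy$.*

*Proof.* We first compare $\omega$ with $q$. Since $q(y)\ge q(0)e^{-sy^2/2}$, we have $q(0)\le C\sqrt s$. For $y\ge0$,

$$
\int_y^\infty v\,q(v)\,dv=\frac{(1+y^2)\,q(y)}{s-3}.\tag{4}
$$

Write $\omega=\theta qh$, where $\theta>0$ and $h(y)=(1+y^2)^{-1/2}e^{\mathrm is(y-\arctan y)}$. We have

$$|h-1|\le\min(1,y^2)+\min(2,s|y|^3/3)\le3s^{1/3}|y|.$$

Since $\int\omega=1$, (4) gives $\theta=1+O(s^{-1/6})$. Hence

$$
|\omega|\le2q\,(1+y^2)^{-1/2},\qquad|\omega-q|\le Cq\min\{1,\ s^{-1/6}+s^{1/3}|y|\}.\tag{5}
$$

Let $b(y)=\int_y^\infty(\omega-q)$. As $\int(\omega-q)=0$, we have $|b(y)|\le\int_{|y|}^\infty|\omega-q|$.

For $0\le y\le1$, splitting at $s^{-1/2}$ and using (4) gives $\int_y^\infty q\le Cs^{-1/2}q(y)$. For $y\ge1$, (4) gives $\int_y^\infty q\le Cy\,q(y)/s$. Together with (4) and (5), these bounds yield

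$$
|b(y)|\le C\left(s^{-2/3}+|y|/s\right)q(y)\le Cs^{-1/15}r(y)\,q(y).\tag{6}
$$

Next, integration by parts gives

$$
\int f(\mathrm iy)\,\omega\,dy=\int\Big[f(z)\,q+f'(z)\,z'\,b+\big(f(\mathrm iy)-f(z)\big)\,\omega\Big]dy .
$$

Let $w=(\mathrm iy-z)/r=-\eta|y|/r$. By Cauchy's formula on the circle of center $z$ and radius $r$, the bracket equals $q\int f(\zeta)(1+k)\,d\phi/2\pi$, where

$$
k(y,\phi)=\frac{z'b}{qr}\,e^{-\mathrm i\phi}+\frac\omega q\sum_{m\ge1}w^me^{-\mathrm im\phi}.
$$

We have $\sum_{m\ge1}|w|^m=\eta|y|/\ell$. So (5) and (6) give $|k|\le Cs^{-1/15}+2\eta/\ell\le1/4$.

The conjugate $\bar k$ has only strictly positive frequencies in $\phi$. Therefore $\int f(\zeta)\bar k\,d\phi=0$, and the density $1+k+\bar k$ has the required properties. $\square$

Write $\mathbf P=\rho^{\otimes n}$, and let $\mathbf E$ be the corresponding expectation. Applying Proposition 4.3 to each coordinate in Lemma 4.2 gives

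$$
L(tA)=\mathbf E\,e^{s\Phi_t(V)}.\tag{7}
$$

Moreover $\omega'(y)=\mathrm is\,\omega(y)\frac{\mathrm iy}{1+\mathrm iy}$ has integral zero, so

$$
\mathbf EV_j=0.\tag{8}
$$

### 4.3 Concentration of the multipliers

The variable $y$ has polynomial tails, so we reparametrize by

$$g=\operatorname{sgn}(y)\sqrt{\log(1+y^2)}.$$

For points $\xi=(g_j,\phi_j)_{j\le n}$ and $\xi'=(g_j',\phi_j')_{j\le n}$, define

$$
D(\xi,\xi')^2=\|g-g'\|^2+\|\phi-\phi'\|^2/s,
$$

where angles are compared along the circle. Primed quantities always refer to $\xi'$.

**Lemma 4.4.** *There is an absolute constant $c_1>0$ such that the following hold.*

1. *The density of $g_j$ is at most $C\sqrt s\,e^{-(s-3)g^2/2}$.*
2. *If $\mathbf P(\mathcal T)\ge1/2$, then $\mathbf E\,e^{c_1sD(\xi,\mathcal T)^2}\le3$.*
3. *We have $|V_j|\le2|g_j|+4\ell$ and $\|V-V'\|\le CD(\xi,\xi')$. Moreover,*
$$\Big|\sum_j\operatorname{Re}(V_j-V_j')\Big|\le C\left(\|g\|+\|g'\|+s^{-1/10}\sqrt n\right)D(\xi,\xi').$$
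4. *For $p\in\{2,4\}$ and holomorphic $f$ with bounded gradient, $\mathbf E|f(V)-\mathbf Ef(V)|^p\le C\,\mathbf E\|\nabla f(V)\|^p$.*

*Proof.* The density of $g$ is

$$q(0)\,e^{-(s-2)g^2/2}\left(\frac{g^2}{1-e^{-g^2}}\right)^{1/2},$$

which gives Part 1.

The logarithm of the last factor has bounded second derivative. By the Bakry–Émery criterion, the law of $g$ satisfies a log-Sobolev inequality with constant $C/s$. So does the uniform law of $\phi$ in the rescaled metric. The Holley–Stroock lemma and tensorization give the same inequality for $\mathbf P$ and $D$. The resulting Gaussian concentration is Part 2. See [BGL14] for these facts.

The bound on $|V_j|$ follows from (3) and $y^2/(1+y^2)\le g^2$. Next, $\partial_y\zeta=\mathrm i+O(\eta)$ and $dy/dg=(1+y^2)g/y$. Using (3) again,

$$
\partial_gV=\mathrm i\,\frac gy\cdot\frac{1-\mathrm iy}{1+\mathrm iy}\,\big(1+O(\ell)\big),\qquad|\partial_\phi V|\le C\ell .
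$$

Since $0<g/y\le1$, we get $|\partial_gV|\le2$ and $|\partial_g\operatorname{Re}V|\le2|g|+C\ell$. Part 3 follows by Cauchy–Schwarz and $\ell\sqrt s=s^{-1/10}$.

Part 4 with $p=2$ is the Poincaré inequality, combined with the Lipschitz bound in Part 3. The case $p=4$ follows by applying that inequality to $|f-\mathbf Ef|^2$ and using Cauchy–Schwarz. $\square$

## 5 Typical Multipliers

We show that $\Phi_t$ and its gradient are negligible at most points.

**Lemma 5.1.** *Uniformly in $t\in\mathcal U_{\tau_0}$,*

$$\mathbf E|\Phi_t(V)|+\sum_j\mathbf E|G_t(V)_{jj}|=o(n).$$

*Proof.* First let $|t|\le\delta/2K$, where $\delta$ is a small absolute constant. Put $\hat A=tA$ and $G=tG_t(V)$, so that $\|\hat A\|,\|G\|\le\delta$. Define

$$
m=\max_{j,k}|\mathbf EG_{jk}|,\qquad X=\max_k\|G_{kk}\|_{L^2},\qquad W=\max_j\mathbf E\sum_k|G_{jk}|^4 .
$$

We have $\partial G_{jk}/\partial V_l=-G_{jl}G_{lk}$. Lemma 4.4(4) with $p=2$ therefore gives $X\le m+C\sqrt W$.

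The matrix $(|G_{lk}|^2)$ has row and column sums at most $\delta^2$. So the case $p=4$ gives

$$
\sum_k\mathbf E|G_{jk}-\mathbf EG_{jk}|^4\le C\,\mathbf E\sum_k\Big(\sum_l|G_{jl}|^2|G_{lk}|^2\Big)^2\le C\delta^4W .
$$

Also $\sum_k|\mathbf EG_{jk}|^4\le\delta^2m^2$. For small $\delta$ we conclude that $W\le Cm^2$, and hence $X\le Cm$.

Let $G^{(l)}$ be $G$ with $V_l$ set to zero. The resolvent identity reads

$$G_{lk}=G^{(l)}_{lk}-V_lG^{(l)}_{ll}G_{lk}.$$

Taking $k=l$ shows that $|G^{(l)}_{ll}|\le2|G_{ll}|$. By (8) and independence, $\mathbf E[V_lG^{(l)}_{lk}]=0$. Hence

$$|\mathbf E[V_lG_{lk}]|\le2X\|G_{lk}\|_{L^2}.$$

Insert this in $G=\hat A-\hat AVG$ and apply Cauchy–Schwarz in $l$. This gives $m\le|t|\mu+2\delta^2X$, so $X\le C|t|\mu$.

We have shown that the $L^2(\mathbf P)$-valued holomorphic function $t\mapsto G_t(V)_{jj}$ has norm at most $C\mu$ on a fixed disc around $0$. Its norm is at most $C_*$ on $\mathcal U_{2\tau_0}$. By Lemma 2.2, it is $o(1)$ on $\mathcal U_{\tau_0}$, uniformly in $j$. Integrating the first identity of (2) from $0$ to $t$ gives the bound on $\Phi_t$. $\square$

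Fix $\epsilon\in(0,1)$. It will be chosen depending only on $K$, and from now on $s$ is large depending on $K$ and $\epsilon$.

**Lemma 5.2 (Typical set).** *There is a sequence $\delta_n\to0$ with the following property. For large $n$ and any $t_0,t\in\mathcal U_{\tau_0}$, the set $\mathcal T$ of points $\xi'$ satisfying the three conditions below has probability at least $1/2$.*

- **(T1)** *$\|g'\|^2\le\epsilon n$.*
- **(T2)** *$\|A_{S'S'}\|\le1/4$, where $S'=\{j:|g_j'|>1\}$.*
- **(T3)** *$|\Phi_v(V')|+\sum_j|G_v(V')_{jj}|\le\delta_nn$ for $v\in\{t_0,t\}$.*

*Proof.* By Lemma 4.4(1), $\mathbf Eg_j^2\le C/s$. So (T1) has probability at least $0.9$, and each index lies in $S'$ with probability at most $C/s$.

If $\|A\|\le1/4$, then (T2) is automatic. Otherwise, apply Theorem 2.1 to $A/\|A\|$ with $\varepsilon=1/4K$.

Finally, (T3) follows from Lemma 5.1 and Markov's inequality. $\square$

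## 6 Atypical Multipliers

We treat separately the *far region* $\|g\|^2>\epsilon n$ and the *near region* $\|g\|^2\le\epsilon n$. The constants that determine $\epsilon$ and $s$ must not depend on $c_0$.

### 6.1 The far region

The next lemma says that the determinant confines every direction of the multipliers, however degenerate $\Sigma$ is. Let $\psi(v)=\log(1+v^2)$.

**Lemma 6.1 (Coercivity).** *There is $\kappa=\kappa(K)\in(0,1)$ such that, for large $n$ and all $y\in\mathbb R^n$, the matrix $M=\Sigma^{1/2}y\Sigma^{1/2}$ satisfies*

$$\operatorname{Tr}\psi(M)\ge\kappa\sum_j\psi(y_j).$$

*Proof.* By (A2) and (A3), $\Sigma\odot\Sigma\succeq I/2$ for large $n$. Hence

$$
\|M\|_F^2=y^\top(\Sigma\odot\Sigma)y\ge\|y\|^2/2.\tag{9}
$$

Let $N(v)$ be the fraction of the $|y_j|$ that exceed $v$, and let $m(v)$ be the fraction of singular values of $M$ that exceed $v$. Put $R=2K+2$ and $\theta=1/4R^2$.

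*Step 1: there is $\delta=\delta(K)\in(0,1)$ such that*

$$
N(v)\le\delta\quad\Longrightarrow\quad N(Rv)\le m(v)+\theta N(v).\tag{10}
$$

Let $S=\{j:|y_j|>v\}$. Zeroing $y$ outside $S$ changes $M$ by at most $Kv$ in norm. The resulting matrix has the same nonzero eigenvalues as $\Sigma_{SS}^{1/2}y_S\Sigma_{SS}^{1/2}$.

Let $k$ be the number of eigenvalues of $\Sigma_{SS}$ below $1/2$. By (A3),

$$k\le4\|A_{SS}\|_F^2\le4\big(aN(v)+o(1)\big)|S|.$$

Raising these eigenvalues to $1/2$ changes $\Sigma_{SS}^{1/2}y_S\Sigma_{SS}^{1/2}$ by rank at most $2k$. After this change, at least $nN(Rv)$ singular values exceed $Rv/2=(K+1)v$. Thus $nm(v)\ge nN(Rv)-2k$. Since $a\le K^2+o(1)$, this proves (10).

*Step 2: let $v_0=\min\{v\ge0:N(v)\le\delta\}$. If $v_0>0$, then $m(\kappa_1v_0)\ge\kappa_1$ for some $\kappa_1=\kappa_1(K)\in(0,1)$.*

Rescale so that $v_0=1$. Then more than $\delta n$ of the $|y_j|$ are at least $1$. Suppose that $m(\kappa_1)<\kappa_1$. Iterating (10) gives

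$$N(R^p)\le2\kappa_1+\theta^p\qquad\text{for all } p\ge0.$$

Zero the entries of $y$ that exceed $R^p$ in absolute value. The new matrix has norm at most $KR^p$. It has at most $(3\kappa_1+\theta^p)n$ singular values above $\kappa_1$. Applying (9) to it gives

$$
\tfrac12(\delta-2\kappa_1-\theta^p)\le\kappa_1^2+K^2R^{2p}(3\kappa_1+\theta^p).
$$

Since $R^{2p}\theta^p=4^{-p}$, this fails if we choose $p$ large and then $\kappa_1$ small.

*Step 3: integration.* Let $Y=\frac1n\sum_j\psi(y_j)=\int N\,d\psi$ and $T=\frac1n\operatorname{Tr}\psi(M)=\int m\,d\psi$. We have $R\psi'(Rv)\le R^2\psi'(v)$, so (10) gives

$$
Y\le\psi(Rv_0)+R^2\int_{v_0}^\infty N(Rv)\,d\psi(v)\le\psi(Rv_0)+R^2T+Y/4 .
$$

By Step 2, $T\ge\kappa_1\psi(\kappa_1v_0)\ge\kappa_1^3R^{-2}\psi(Rv_0)$. Hence $Y\le CT$. $\square$

**Proposition 6.2.** *For large $n$, we have $\mathbf E\big[e^{s\operatorname{Re}\Phi(V)};\ \|g\|^2>\epsilon n\big]\le e^{-2n}$.*

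*Proof.* Write $I+\Sigma^{1/2}\zeta\Sigma^{1/2}=P+\mathrm iM$ with $P$ and $M$ real symmetric. By (3), $P\succeq(1-K\ell)I$.

The function $|\det(P+\mathrm iM)|$ is increasing in $P\succ0$, because $(P+\mathrm iM)^{-1}$ has positive definite Hermitian part. Combining this with Lemma 6.1 and (3),

$$
\log|\det(I+\zeta\Sigma)|\ge\tfrac12\operatorname{Tr}\psi(M)-C\ell n\ge\tfrac\kappa2\|g\|^2-C\ell n .
$$

Also $\log|1+\zeta_j|\le g_j^2/2+2\ell$. So (1) gives

$$\operatorname{Re}\Phi(V)\le\tfrac{1-\kappa}2\|g\|^2+C\ell n.$$

By Lemma 4.4(1), the expectation is at most

$$
(C\sqrt s)^ne^{C\ell sn}\int_{\|g\|^2>\epsilon n}e^{-(\kappa s-3)\|g\|^2/2}\,dg\le\left(Ce^{C\ell s-\kappa\epsilon s/4}\right)^n .
$$

Since $\ell=s^{-3/5}$, this is at most $e^{-2n}$ for large $s$. $\square$

### 6.2 Small singular values

In the near region, $I+VA$ can still have singular values that tend to zero with $c_0$. We show that producing them is expensive.

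**Lemma 6.3.** *There is $c_2=c_2(K)\in(0,1)$ such that the following holds. If $\xi'$ satisfies (T2), then $\|(I+V'A)^{-1}\|\le1/c_2$. If also $\|g\|^2\le\epsilon n$, then*

$$
\sum_k\log_+\frac{c_2}{s_k(I+VA)}\le C\epsilon\,D(\xi,\xi')^2+o(n).
$$

*Proof.* For $\lambda\ge4$, let $S=S_\lambda=\{j:g_j^2>\lambda\}$. Let $k(\lambda)$ be the number of singular values of $I+VA$ below $\varepsilon=c_2e^{4-\lambda}$.

Take a unit vector $x$ in the span of the corresponding right singular vectors. Outside $S$ we have $|\zeta_j|\le2e^{\lambda/2}$. So Lemma 4.1 gives

$$
\|\Sigma x\|\le C\sqrt\varepsilon,\qquad\|x_{S^c}\|\le\varepsilon+2e^{\lambda/2}\left(C\sqrt\varepsilon+\varepsilon\right)\le C\sqrt{c_2}.
$$

For small $c_2$, it follows that $\|x_S\|\ge1/2$ and $x_S^*\Sigma_{SS}x_S<\|x_S\|^2/2$. Thus $A_{SS}$ has at least $k(\lambda)$ eigenvalues below $-1/2$.

Let $E$ be $A_{SS}$ with its block on $S\cap S'$ set to zero. By (T2), $E$ has at least $k(\lambda)$ eigenvalues below $-1/4$.

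If $\xi=\xi'$, then $S\subseteq S'$ and $E=0$. So $k(4)=0$, which is the first claim.

In general, (A3) gives

$$
k(\lambda)\le16\|E\|_F^2\le C\,|S\setminus S'|\,|S|/n+o(1)|S| .
$$

Each $j\in S\setminus S'$ has $|g_j-g_j'|\ge\sqrt\lambda/2$. Hence $|S\setminus S'|\le4\|g-g'\|^2/\lambda$. Also $|S|\le\epsilon n/\lambda$ and $\int_4^\infty|S_\lambda|\,d\lambda\le\epsilon n$.

The sum in the statement equals $\int_4^\infty k(\lambda)\,d\lambda$, so the second claim follows. $\square$

### 6.3 The near region

**Proposition 6.4.** *Suppose that $\|g\|^2\le\epsilon n$, and that $\xi'$ satisfies (T1), (T2), and (T3) with $v=1$. Then*

$$
\operatorname{Re}\Phi(V)\le C\sqrt\epsilon\,D(\xi,\xi')^2+o(n).
$$

*Proof.* Write $D=D(\xi,\xi')$, $\Delta=V-V'$ and $G=G_1(V')$. Then $\|\Delta\|\le CD$, where $\|\Delta\|$ is the Euclidean norm of the vector. By Lemma 6.3, $\|G\|\le C$. We have

$$I+VA=(I+\Delta G)(I+V'A).$$

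Let $\lambda_k$ be the eigenvalues of $\Delta G$, and put $c_3=c_2/(1+K)$. Every complex $\lambda$ satisfies

$$
-\log|1+\lambda|\le-\operatorname{Re}\lambda+\tfrac12\operatorname{Re}\lambda^2+C|\lambda|^3+\log_+\frac{c_3}{|1+\lambda|}.
$$

Sum this over $k$. By (T3), both $\Phi(V')$ and $\operatorname{Tr}\Delta G$ are $o(n)$. Therefore

$$
\operatorname{Re}\Phi(V)\le\tfrac12\operatorname{Re}\operatorname{Tr}(\Delta G)^2+C\sum_k|\lambda_k|^3+\sum_k\log_+\frac{c_3}{|1+\lambda_k|}+o(n).\tag{11}
$$

Before bounding the three terms, we compare $G$ with $A$. Let $x_j=|V_j'|^2+|\Delta_j|^2\le5$. By Lemma 4.4(3) and (T1), $\sum_jx_j\le C\epsilon n$. By (A3), all but $o(n)$ indices satisfy $(Bx)_j\le C\epsilon$. Call these indices *good*.

Since $G-A=-GV'A$, each good index satisfies

$$
\sum_k|G_{kj}-A_{kj}|^2\le C\sum_kA_{kj}^2|V_k'|^2\le C\epsilon.\tag{12}
$$

In the sums over $j$ below, each remaining index contributes at most $C$. These indices therefore contribute $o(n)$ in total.

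*The quadratic term.* By symmetry and (12),

$$
\Big|\operatorname{Tr}(\Delta G)^2-\sum_{j,k}B_{jk}\Delta_j\Delta_k\Big|\le\sum_j|\Delta_j|^2\sum_k|G_{jk}^2-A_{jk}^2|\le C\sqrt\epsilon\,D^2+o(n).
$$

By (A3), $\sum_{j,k}B_{jk}\Delta_j\Delta_k=\frac an(\sum_j\Delta_j)^2+o(n)$. Here the sign matters, since $\Delta$ is mostly imaginary. Lemma 4.4(3) gives

$$
\frac an\operatorname{Re}\Big(\sum_j\Delta_j\Big)^2\le\frac an\Big(\sum_j\operatorname{Re}\Delta_j\Big)^2\le C\left(\epsilon+s^{-1/5}\right)D^2\le C\epsilon D^2 .
$$

*The cubic term.* For good $j$, (12) and the bound on $(Bx)_j$ give $\sum_k|\Delta_k|^2|G_{jk}|^2\le C\epsilon$. Hence

$$\|\Delta G\Delta\|_F^2\le C\epsilon\|\Delta\|^2+o(n).$$

By Cauchy–Schwarz and Schur's inequality,

$$
\sum_k|\lambda_k|^3\le\|\Delta G\|_F\,\|(\Delta G)^2\|_F\le C\|\Delta\|\,\|\Delta G\Delta\|_F\le C\sqrt\epsilon\,D^2+o(n).
$$

*The singular term.* Apply Weyl's inequalities to $(I+\Delta G)^{-1}$. They bound the last sum in (11) by

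$$\sum_k\log_+\frac{c_3}{s_k(I+\Delta G)}.$$

We have $s_k(I+\Delta G)\ge s_k(I+VA)/(1+K)$. So Lemma 6.3 bounds this sum by $C\epsilon D^2+o(n)$. $\square$

### 6.4 Putting everything together: Proof of Theorem 3.2

Choose $\epsilon$ so that the coefficient $C\sqrt\epsilon$ in Proposition 6.4 is at most $c_1/2$. Then fix $s$ large enough for all of the preceding statements. Both choices depend only on $K$, and they determine $d_0(K)$.

**Proposition 6.5.** *There is $\tau_1\in(0,\tau_0)$, independent of $n$, such that*

$$\sup_{t\in\mathcal U_{\tau_1}}\mathbf E\,e^{s\operatorname{Re}\Phi_t(V)}\le e^{o(n)}.$$

*Proof.* Given $t\in\mathcal U_{\tau_1}$, let $t_0\in[0,1]$ be the nearest point, and put $\Psi=\Phi_t-\Phi_{t_0}$. We use (2), the identity $\partial_tG_t=-G_tVG_t$, and the norm bound for entrywise products. They give, throughout $\mathbb D^n$,

$$
|\Psi|\le C_*\tau_1n,\qquad\|\nabla^2\Psi\|\le C_*\tau_1 .
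$$

Choose $\tau_1$ so that $s|\Psi|\le n$. By Proposition 6.2 applied to $t_0A$, the far region then contributes at most $e^{-n}$.

Now let $\xi$ be in the near region, and let $\xi'$ be in the typical set $\mathcal T$ for $t_0,t$. Expand $\Psi$ along the segment from $V'$ to $V$, which stays in $\mathbb D^n$. By (T3), the terms of order zero and one are $o(n)$. Adding Proposition 6.4 for $t_0A$ gives

$$
\operatorname{Re}\Phi_t(V)\le\left(c_1/2+C_*\tau_1\right)D(\xi,\xi')^2+o(n).
$$

Decrease $\tau_1$ so that the coefficient is at most $c_1$, and take the infimum over $\xi'\in\mathcal T$. By Lemma 4.4(2), the near region contributes at most $3e^{o(n)}$. $\square$

*Proof of Theorem 3.2.* By (7) and Proposition 6.5,

$$|L(tA)|\le e^{o(n)}\qquad\text{on } \mathcal U_{\tau_1}.$$

Taking $t=1$ gives the upper bound in Part 1.

For the lower bound, fix $\delta\in(0,\tau_1)$ and let $\mathcal B=\{t:|t-1|<\delta\}$. Since $L(0)=1$, Lemma 2.2 forces

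$$\sup_{t\in\mathcal B}|L(tA)|\ge e^{-o(n)}.$$

For $t\in\mathcal B$, the matrix $(I+tA)^{-1}$ differs from $\Sigma^{-1}$ by at most $C_*\delta$ in norm. The two log-determinants differ by at most $C_*\delta n$. The definition of $L$ therefore gives $|L(tA)|\le e^{C_*\delta n}L(A)$. Hence

$$\liminf_n\tfrac1n\log L(A)\ge-C_*\delta.$$

Letting $\delta\to0$ proves Part 1.

For Part 2, let $b$ be a unit vector and define $\tilde\Sigma=I+\tilde A$ by

$$\tilde\Sigma^{-1}=\Sigma^{-1}-bb^\top/2K.$$

Then $c_0I\preceq\tilde\Sigma\preceq2KI$. This is all that Lemmas 4.1 and 4.2 require, so (7) also holds for $\tilde A$.

The difference $\tilde A-A$ has rank one and norm at most $2K$. Apply Lemma 4.1 along the segment from $A$ to $\tilde A$. It shows that replacing $A$ by $\tilde A$ changes $\Phi(V)$ by at most $C_*$, uniformly in $V$ and $b$. So Proposition 6.5 gives $L(\tilde A)\le e^{o(n)}$. On the other hand,

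$$
\frac{L(\tilde A)}{L(A)}=\left(1-\frac{b^\top\Sigma b}{2K}\right)^s\left\langle e^{\|\sigma^\top b\|^2/4K}\right\rangle\ge2^{-s}\left\langle e^{\|\sigma^\top b\|^2/4K}\right\rangle .
$$

Part 2 now follows from Part 1. $\square$

### 6.5 Further extensions

The most immediate question is the smallest admissible $d$. Heuristically, fluctuations around a generic ground state cost $\frac d4\log\beta$ per site. Fluctuations around a collinear crystal cost $\frac{3(d-1)}8\log\beta$. The two agree at $d=3$. This suggests that Theorem 1.2 holds for all $d\ge4$, with Heisenberg spins as the marginal case.

Condition (A3) excludes bipartite couplings, for which Lemma 6.1 is not uniform in the temperature. External fields are not covered either.

Finally, Corollary 1.5 is an annealed statement. A version of Theorem 3.2 for two replicas would be a natural route to the quenched Ising free energy of the rotated matrices.

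## References

- **[BB19]** R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. *J. Funct. Anal.* 276, 2019.
- **[BGL14]** D. Bakry, I. Gentil, and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.
- **[BK52]** T. H. Berlin and M. Kac. The spherical model of a ferromagnet. *Phys. Rev.* 86, 1952.
- **[BS16]** B. B. Bhattacharya and S. Sen. High temperature asymptotics of orthogonal mean-field spin glasses. *J. Stat. Phys.* 162, 2016.
- **[BT91]** J. Bourgain and L. Tzafriri. On a problem of Kadison and Singer. *J. Reine Angew. Math.* 420, 1991.
- **[DLS23]** R. Dudeja, Y. M. Lu, and S. Sen. Universality of approximate message passing with semirandom matrices. *Ann. Probab.* 51, 2023.
- **[FMWW26]** Z. Fan, T. Misiakiewicz, L. Wang, and G. G. Wen. Dynamical mean-field limit and replica-symmetric free energy for the orthogonally-invariant SK model. arXiv:2607.10102.
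- **[FW21]** Z. Fan and Y. Wu. The replica-symmetric free energy for Ising spin glasses with orthogonally invariant couplings. arXiv:2105.02797.
- **[GJKP26]** N. Gorini, C. Jones, D. Kunisky, and L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729.
- **[HJ91]** R. A. Horn and C. R. Johnson. *Topics in Matrix Analysis*. Cambridge University Press, 1991.
- **[Kup80]** A. Kupiainen. On the $1/n$ expansion. *Comm. Math. Phys.* 73, 1980.
- **[MC98]** R. Moessner and J. T. Chalker. Low-temperature properties of classical geometrically frustrated antiferromagnets. *Phys. Rev. B* 58, 1998.
- **[Mec19]** E. Meckes. *The Random Matrix Theory of the Classical Compact Groups*. Cambridge University Press, 2019.
- **[MPR94]** E. Marinari, G. Parisi, and F. Ritort. Replica field theory for deterministic models II: a non-random spin glass with glassy behaviour. *J. Phys. A* 27, 1994.
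- **[MR26]** A. Montanari and M. Ren. Free energy of Ising models under a spectral condition. arXiv:2608.06500.
- **[Ope26]** OpenAI. All-temperature pressure for orthogonally invariant Ising spin glasses. Preprint, github.com/openai/math, 2026.
- **[Par83]** G. Parisi. On complex probabilities. *Phys. Lett. B* 131, 1983.
- **[PP95]** G. Parisi and M. Potters. Mean-field equations for spin models with orthogonal interaction matrices. *J. Phys. A* 28, 1995.
- **[Sal97]** L. L. Salcedo. Representation of complex probabilities. *J. Math. Phys.* 38, 1997.
- **[Sta68]** H. E. Stanley. Spherical model as the limit of infinite spin dimensionality. *Phys. Rev.* 176, 1968.
- **[Tro08]** J. A. Tropp. The random paving property for uniformly bounded matrices. *Studia Math.* 185, 2008.
- **[Wei02]** D. Weingarten. Complex probabilities on $\mathbb R^N$ as real probabilities on $\mathbb C^N$ and an application to path integrals. *Phys. Rev. Lett.* 89, 2002.
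- **[WZF24]** T. Wang, X. Zhong, and Z. Fan. Universality of approximate message passing algorithms and tensor networks. *Ann. Appl. Probab.* 34, 2024.

## Appendix A: Omitted Proofs

### A.1 Verification of the examples

**Deterministic matrices.** All of the deterministic matrices in Section 2.2 have entries of size $O(n^{-1/2})$. For the Walsh–Hadamard matrix, $H\odot H=\frac1n\mathbf 1\mathbf 1^\top$.

For the sine and cosine matrices, the double-angle formula gives

$$H\odot H=c_n(\mathbf 1\mathbf 1^\top\pm\operatorname{Re}U),\qquad nc_n\to1.$$

Up to diagonal phases, $U$ is a submatrix of an unnormalized Fourier matrix of order at most $2n+1$. Hence $\|U\|\le\sqrt{2n+1}$, and these matrices are unbiased.

**Haar conjugates.** Let $A=Q\Lambda Q^\top$, where $\Lambda$ is deterministic and diagonal with $\|\Lambda\|\le K$ and $|\operatorname{Tr}\Lambda|\le n^{0.6}$. We show that (A2) and (A3) hold in probability, with $a=\frac1n\operatorname{Tr}\Lambda^2$. Conditioning on $\Lambda$ then covers the ROM.

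We may take $Q$ Haar in $SO(n)$. A $1$-Lipschitz function of $Q$, in Frobenius norm, deviates from its mean by more than $r$ with probability at most $2e^{-cnr^2}$ [Mec19]. Applying this to the entries of $A$ gives $\mu\le2n^{-0.4}$ with high probability, which implies (A2).

Let $E=B-\frac an\mathbf 1\mathbf 1^\top$, so that $\|E\|\le C$. By symmetry, $\mathbb EB$ has constant diagonal, constant off-diagonal entries and row sums $a$. Its diagonal is $o(1)$, so $\|\mathbb EE\|\to0$.

Split a unit vector as $x'+x''$, where $x'$ keeps the entries of absolute value above $n^{-1/4}$. Then $\|x'\|_1\le n^{1/4}$. The entries of $B^2$ are at most $K^2\mu^2$, so

$$\|Ex'\|\le K\mu n^{1/4}+an^{-1/4}\to0.$$

For fixed $x''$, the quantity $(x'')^\top Bx''=\operatorname{Tr}(x''Ax''A)$ is a $Cn^{-1/4}$-Lipschitz function of $Q$. It deviates from its mean by more than $r$ with probability at most $2e^{-cr^2n^{3/2}}$. The set $\{\|x\|\le1,\ \|x\|_\infty\le n^{-1/4}\}$ has an $r$-net of size $(3/r)^n$. A union bound over this net shows that $\|E\|\to0$ in probability.

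### A.2 Proof of Proposition 1.4

As $\beta\to\infty$, we have $\mathcal F(\beta)=\frac\beta2-\frac14\log\beta+O(1)$. The sign vector $b=(1,1,1,-1)^{\otimes k}$ satisfies $Hb=b$.

For $d=1$, the single configuration $b$ gives $F_1(\beta H)\ge\frac\beta2-\log2$. This exceeds $\mathcal F(\beta)$ for large $\beta$.

For $d=2$, let $P=(I-H)/2$, which is a projection of rank $n/2$. Let $r=\beta^{-1/4}\le1$, and consider

$$
\mathcal X=\{x\in[-r,r]^n:\ \|Px\|\le r^2\sqrt n\}.
$$

The image of the cube under $P$ lies in a ball of radius $r\sqrt n$. So it is covered by $(3/r)^{n/2}$ balls of radius $r^2\sqrt n$. By Anderson's inequality, no ball of this radius has a larger preimage in the cube than the centered one. Hence

$$\operatorname{vol}\mathcal X\ge(2r)^n(r/3)^{n/2}.$$

For $x\in\mathcal X$, take the spins $\sqrt2\,\big(b_j\sqrt{1-x_j^2},\ x_j\big)$. Since $Pb=0$, we have $\|P\sigma\|_F^2\le4r^4n$. Therefore

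$$
\tfrac\beta2\operatorname{Tr}\sigma^\top H\sigma=\beta n-\beta\|P\sigma\|_F^2\ge\beta n-4n .
$$

These configurations have probability at least $(2\pi)^{-n}\operatorname{vol}\mathcal X$. It follows that

$$F_2(\beta H)\ge\tfrac\beta2-\tfrac3{16}\log\beta-C,$$

which exceeds $\mathcal F(\beta)$ for large $\beta$. $\square$
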